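# Fluctuations of loop counts in conformal loop ensembles: a phase transition at the Ising point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a nested conformal loop ensemble $\mathrm{CLE}_\kappa$ with $8/3<\kappa\le4$. Count, with a smooth cut-off, the loops that surround a point and have conformal radius about $\varepsilon$, or at least $\varepsilon$. Miller, Watson and Wilson showed that counts of this type, once centered and averaged in space, converge at some polynomial rate. We determine the rate and the limit law. For $\kappa>3$ the fluctuations have order $\varepsilon$ and converge to white noise. For $\kappa=3$ the same holds with order $\varepsilon\sqrt{\log(1/\varepsilon)}$. For $\kappa<3$ they have order $\varepsilon^{\kappa-2}$ and converge to a non-Gaussian, conformally covariant random distribution determined by the loops. Its scaling dimension is the one predicted for the energy field of the $O(n)$ model. After its subtraction, white noise appears again at order $\varepsilon$.

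## 1. Introduction

A conformal loop ensemble with parameter $\kappa\in(8/3,4]$ is a conformally invariant random family of disjoint simple loops in a simply connected planar domain [16, 17]. Its nested version is obtained by drawing an independent copy inside each loop and iterating. It is the conjectured scaling limit of the dilute $O(n)$ model with $n=-2\cos(4\pi/\kappa)$. For $\kappa=3$ it is known to be the limit of the critical Ising interfaces [3].

The first-order theory of loop counts is well established. Schramm, Sheffield and Wilson [15] found the law of the conformal radii of the loops around a point, confirming predictions of Cardy and Ziff and of Kenyon and Wilson. Miller, Watson and Wilson [12] proved that the centered number of loops around an $\varepsilon$-disc converges to a random distribution, the nesting field. Their Theorem 4.1 bounds the mean square error by $C\varepsilon^c$ with an unspecified $c>0$. Exact formulas for correlation functions at fixed distinct points have been obtained more recently, see [1, 7, 13]. To our knowledge, the size and the law of the fluctuations of spatial averages have remained open for every $\kappa\le4$.

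The question is tied to the *energy field*, whose scaling dimension in the $O(n)$ model should be $\kappa-2$ [14]. Doyon [4] proposed that this field is local with respect to the loops. Garban and Kupiainen [5] discuss attempts to build it as a random distribution from $\mathrm{CLE}_3$, and give strong evidence that no such distribution exists for the Ising model.

In the present paper, we solve the fluctuation problem for all $\kappa\in(8/3,4]$ and all smooth cut-offs in the conformal radius. The answer, Theorem 2.2, changes at $\kappa=3$. Below this value, it includes the construction of an energy field from the loops. A comparable transition to white noise is known for complex multiplicative chaos [8].

We attach one martingale to each dominant root of a characteristic equation and treat the remainder as a centered martingale. Iksanov, Kolesko and Meiners [6] use this technique for Crump–Mode–Jagers processes. Their theorem does not apply here, because the contribution of a loop depends on its shape and the relevant Laplace transform diverges well before the critical line. We therefore explore the loops continuously and bound brackets by Hadamard's formula, a device familiar from massive SLE [10]. The main new estimate is a pathwise maximal form of Hardy's inequality, Lemma 5.1.

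### Organization of the paper

Section 2 contains the setup and the results, and Section 3 some consequences. Preliminaries are collected in Section 4. The martingales are studied in Section 5, and the main theorem is proved in Section 6. Both sections rely on an expansion of the mean, which is derived in Section 7. Section 8 lists open problems.

## 2. Setup and main results

### 2.1. The loop ensemble counted with a cut-off

Fix $\kappa\in(8/3,4]$ and put
$$\Delta=\kappa-2,\qquad \eta=1-4/\kappa\in(-\tfrac12,0].$$
Let $\Gamma$ be a nested $\mathrm{CLE}_\kappa$ in a bounded simply connected domain $D$. Write $U_n(z)$ for the interior of the $n$th loop around $z$, with $U_0(z)=D$, and $\mathrm{CR}(z,U)$ for the conformal radius of $U$ seen from $z$.

By [15], the sequence $-\log\mathrm{CR}(z,U_n(z))$ is a random walk. Its step $T>0$ has a density and a finite exponential moment, and for $\operatorname{Re}\lambda\ge0$,
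$$\frac1{\mathbb E[e^{-\lambda T}]}=\Xi(\lambda):=\frac{\cos\big(\pi\sqrt{\eta^2-8\lambda/\kappa}\big)}{\cos\pi\eta}.\tag{2.1}$$
The function $\Xi$ is entire. The roots of $\Xi=1$ are $-\kappa j(j+\eta)/2$, $j\in\mathbb Z$. The largest ones are $0$, $-\Delta$ and $-2$.

A *cut-off* is a smooth function $g:\mathbb R\to\mathbb R$ that vanishes near $-\infty$ and equals a constant $g(\infty)$ near $+\infty$. For real $f\in C_c(D)$ we define
$$X_t^g(z)=\sum_{n\ge1}g\big(t+\log\mathrm{CR}(z,U_n(z))\big),\qquad \bar X_t^g(f)=\int f(z)\big(X_t^g(z)-\mathbb E X_t^g(z)\big)\,dz,$$
where $dz$ is area measure. The scale in question is $\varepsilon=e^{-t}$.

The Laplace transform of $g$ extends meromorphically as $\hat g(\lambda)=\lambda^{-1}\int e^{-\lambda y}g'(y)\,dy$. Set
$$b(g)=\frac{3\kappa-4}{4\pi\tan\pi\eta}\,\hat g(-\Delta)\quad\text{if }\kappa\le3,\qquad b(g)=0\quad\text{if }\kappa>3.$$

### 2.2. Main results

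The first theorem provides the principal terms of the expansion.

**Theorem 2.1.**

(i) *There is a random distribution $h$, determined by $\Gamma$, such that $\bar X_t^g(f)\to g(\infty)h(f)$ in $L^2$ as $t\to\infty$, for all $g$ and $f$.*

(ii) *Let $\kappa<3$. There is a centered random distribution $\mathcal E=\mathcal E_\Gamma$, determined by $\Gamma$, such that for all $g$ and $f$,*
$$e^{\Delta t}\big(\bar X_t^g(f)-g(\infty)h(f)\big)\to b(g)\,\mathcal E(f)\quad\text{in }L^2.$$
*If $\varphi$ maps $D$ conformally onto a bounded domain, then*
$$\mathcal E_{\varphi(\Gamma)}(f)=\mathcal E_\Gamma\big(|\varphi'|^{2-\Delta}f\circ\varphi\big)\quad\text{a.s. for }f\in C_c(\varphi(D)).$$
*For each $f\in C_c(D)$ there is $c>0$ such that, for large $x$,*
$$\mathbb P(|\mathcal E(f)|>x)\le\exp\big(-c\,x^{2/\Delta}/\log^2x\big).\tag{2.2}$$
*If $f\ge0$ and $f\ne0$, then $\mathcal E(f)$ is neither constant nor Gaussian.*

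Part (i) is the counterpart, for our cut-offs, of the convergence to the nesting field in [12]. Our main result concerns the remainder
$$R_t^g(f)=\bar X_t^g(f)-g(\infty)h(f)-\mathbf 1_{\{\kappa<3\}}\,b(g)e^{-\Delta t}\mathcal E(f).$$
Let $\mathcal N$ be standard normal and independent of $\Gamma$. We write $\xrightarrow{\rm st}$ for stable convergence, that is, convergence in law jointly with every $\sigma(\Gamma)$-measurable random variable.

**Theorem 2.2.** *Let $g\neq0$ be a cut-off and $f\in C_c(D)$.*

(i) *Suppose that $\kappa\ne3$ or $b(g)=0$. There is $\sigma(g)\in(0,\infty)$, depending only on $\kappa$ and $g$, such that*
$$e^tR_t^g(f)\xrightarrow{\rm st}\sigma(g)\|f\|_{L^2}\,\mathcal N\qquad\text{as }t\to\infty.$$

(ii) *Suppose that $\kappa=3$. There is an absolute constant $\sigma_*\in(0,\infty)$ such that*
$$t^{-1/2}e^tR_t^g(f)\xrightarrow{\rm st}b(g)\,\sigma_*\|f\|_{L^2}\,\mathcal N\qquad\text{as }t\to\infty.$$

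*In both cases the variances converge to that of the limit.*

**Remark 2.3.** By linearity and the Cramér–Wold device, the convergence holds jointly for finitely many test functions. The limit is therefore a multiple of white noise.

## 3. Applications

### 3.1. Loops of a given size

Let $g\ge0$ have compact support, let $f\ge0$, and assume that neither vanishes identically. Then $e^{2t}\int fX_t^g$ is a weighted number of loops of size about $e^{-t}$, with mean of order $N=e^{2t}$. Its variance is asymptotic to a positive constant times
$$N^{4-\kappa}\quad(\kappa<3),\qquad N\log N\quad(\kappa=3),\qquad N\quad(\kappa>3).$$
It is asymptotically normal if and only if $\kappa\ge3$.

### 3.2. The energy field and the Ising model

For $\kappa<3$, (2.2) shows that $\mathcal E(f)$ has all exponential moments. Weighting by $e^{\mathcal E(f)}$ thus gives a conformally covariant family of laws equivalent to $\mathrm{CLE}_\kappa$. These are natural candidates for near-critical $O(n)$ ensembles, although we prove no lattice convergence.

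For $\kappa=3$ and $b(g)\ne0$, the approximations $e^tR_t^g(f)$ with $f\ne0$ are not even tight. This agrees with [5].

## 4. Preliminaries for the proofs

Throughout, $K\subset D$ is a compact set containing the support of $f$. The constants $c,C>0$ may change from line to line. We write $|A|$ for the area of $A$ and $\|\cdot\|_p$ for the norm in $L^p(\mathbb P)$.

If $g$ has compact support, then $|X_t^g(z)|$ is at most a constant times the number of renewals in an interval of fixed length. Hence
$$\|X_t^g(z)\|_p\le C_p\quad\text{uniformly in $t$, $z$ and the domain}.\tag{4.1}$$

### 4.1. The exploration

A *run* in a simply connected domain, between two prime ends, is a chordal side-swapping $\mathrm{SLE}_\kappa(\kappa-6)$ with symmetric choices of side. Let $\psi_u$ be its Loewner maps onto the upper half-plane, $W_u$ its driving function and $O_u$ its force point.

Until $z$ is swallowed, put
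$$p_u(z)=\frac{2\operatorname{Im}\psi_u(z)}{|\psi_u(z)-W_u|^2},\qquad \theta_u(z)=2\,\big|\arg(\psi_u(z)-W_u)-\arg(\psi_u(z)-O_u)\big|.$$
Afterwards put $p_u(z)=\theta_u(z)=0$. Let $\rho_u(z)$ be the conformal radius of the component of $z$ in the complement of the curve at time $u$. Let $G_u$ be the Green function of that complement, normalized to have singularity $-\log|z-w|$. Loewner's equation gives
$$d\log\rho_u(z)=-p_u(z)^2\,du,\qquad \int_u^\infty p_{u'}(z)p_{u'}(w)\,du'\le G_u(z,w).\tag{4.2}$$
The inequality follows from Hadamard's formula $dG_u(z,w)=-p_u(z)p_u(w)\,du$, which is valid until $z$ or $w$ is swallowed.

We use two known facts.

**(R1)** ([17, 18] and [11, Section 7].) A run is a continuous curve. It can be coupled with the ensemble so that each excursion of $W-O$ traces an outermost loop. Given the run, the complementary components contain independent nested ensembles. Given the outermost loops, the run is independent of the loops inside them.

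**(R2)** ([16, Sections 3–4] and [15, Section 2.1].) For fixed $z$, in the clock $-\log\rho_u(z)$, the process $\theta_u(z)$ is the diffusion with generator
$$\mathcal L=\frac\kappa2\,\partial_\theta^2+\frac{\kappa-4}2\cot(\theta/2)\,\partial_\theta,$$
instantaneously reflected at $0$. It ends at $2\pi$ if the run traces a loop around $z$, and at $0$ otherwise.

By Itô's formula, the martingale part of $d\theta_u(z)$ on $\{W\ne O\}$ is $\sqrt\kappa\,p_u(z)\,dB_u$. Here $B$ is obtained by integrating $\operatorname{sgn}(W-O)$ against the Brownian motion that drives $W$. In particular, $B$ is the same Brownian motion for all $z$.

We now iterate runs. Take a sequence $(z_k)$ that lists each point of a countable dense subset of $D$ infinitely often. The $k$th run takes place in the current component of $z_k$. It joins the images of $\pm1$ under a measurably chosen conformal map from the unit disc $\mathbb D$ that sends $0$ to $z_k$.

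The $k$th run lowers $\log\rho(z_k)$ by a positive amount, and these amounts are i.i.d. Hence every loop is eventually traced. We place the $k$th run on the time interval $[k-1,k)$, absorb the time change into $p$ and $B$, and set $p=\theta=0$ outside the active component. The result is called the *exploration*.

The exploration satisfies (4.2). For fixed $z$, the loops around $z$ are completed in order, the $n$th one when $\rho_u(z)$ reaches $\mathrm{CR}(z,U_n(z))$. At these times $\theta_u(z)$ returns from $2\pi$ to $0$.

### 4.2. The mean

Start the diffusion in (R2) at $\theta$, restart it at $0$ whenever it hits $2\pi$, and call the hitting times $T_1<T_2<\cdots$. Put
$$v(y,\theta)=v_g(y,\theta)=\mathbb E_\theta\sum_{n\ge1}g(y-T_n).$$
Then $v$ vanishes for $y$ near $-\infty$, and
$$v(y,2\pi)=g(y)+v(y,0),\qquad \mathbb EX_t^g(z)=v\big(t+\log\mathrm{CR}(z,D),0\big).$$

Let $F_\lambda$ be the solution of $\mathcal LF=\lambda F$ that is even and analytic near $0$, with $F_\lambda(0)=1$. By [15, Section 2.4], $F_\lambda(2\pi)=\Xi(\lambda)$, and $\rho_u(z)^\lambda F_\lambda(\theta_u(z))$ is a local martingale between completions of loops. Optional stopping gives $\mathbb E_\theta e^{-\lambda T_1}=F_\lambda(\theta)/\Xi(\lambda)$ for $\operatorname{Re}\lambda>0$. By Laplace inversion,
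$$v(y,\theta)=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=1}e^{\lambda y}\,\hat g(\lambda)\frac{F_\lambda(\theta)}{\Xi(\lambda)-1}\,d\lambda.\tag{4.3}$$
Direct substitution shows that
$$F_{-\Delta}(\theta)=\Phi(\theta):=\frac{2\Delta\cos\theta+\kappa-4}{3\kappa-8}.$$

The following expansion is proved in Section 7.

**Lemma 4.1.** *The integral in (4.3) may be differentiated in $\theta$, with absolute and uniform convergence on $[0,2\pi]$. There are $\gamma>1$ and a bounded continuous function $H$, both independent of $g$, such that for all $y$ and $\theta$,*
$$\partial_\theta v(y,\theta)=g(\infty)H(\theta)+b(g)e^{-\Delta y}\Phi'(\theta)+a_g(y,\theta),\qquad |a_g(y,\theta)|\le Ce^{-\gamma y}.$$

Call a measurable kernel $a$ *admissible* if
$$|a(y,\theta)|\le Ce^{-y-c|y|}.$$
For $y$ near $-\infty$, the kernel $a_g$ is the negative of the sum of the two principal terms. Thus $a_g$ is admissible whenever $\kappa\ne3$ or $b(g)=0$.

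### 4.3. Diameter and conformal radius

Let $E(z;s,r)$ be the event that every loop around $z$ with conformal radius greater than $s$ has diameter at least $r$. Estimates like the next one appear in [12].

**Lemma 4.2.** *For $z\in K$, $s>0$ and $0<r\le\operatorname{diam}D$, we have $\mathbb P(E(z;s,r))\le C(s/r)^c$.*

*Proof.* Let $\varphi_n:\mathbb D\to U_n(z)$ be conformal with $\varphi_n(0)=z$ and $\varphi_n'(0)>0$. The sets $\varphi_{n-1}^{-1}(U_n(z))$ are i.i.d. and relatively compact in $\mathbb D$. Call step $n$ successful if its set lies in $B(0,r_0)$, where $r_0<1$ is chosen so that success has positive probability. At a successful step, Koebe's theorem gives $\operatorname{diam}U_n(z)\le C_0\mathrm{CR}(z,U_{n-1}(z))$.

Wait until the conformal radius is below $r/C_0$, and let $N$ be the next successful step. Then $\operatorname{diam}U_N(z)<r$, so $E(z;s,r)$ forces $\mathrm{CR}(z,U_N(z))\le s$.

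The variable $\log(r/\mathrm{CR}(z,U_N(z)))$ is at most a constant, plus a renewal overshoot, plus the sum of the steps up to the first success. It therefore has a uniformly bounded exponential moment of some positive order. Markov's inequality completes the proof. ∎

## 5. Loop counts as martingales

### 5.1. A stochastic integral representation

Fix $z$ and $t$. Let $M_u(z)$ be the contribution to $X_t^g(z)$ of the loops completed by time $u$, plus $v(t+\log\rho_u(z),\theta_u(z))$. This process is continuous, starts at $\mathbb EX_t^g(z)$, and eventually equals $X_t^g(z)$.

By the occupation times formula, the bracket of $F_\lambda(\theta_u(z))$ does not charge $\{\theta_u(z)=0\}$. Hence, between completions of loops,
$$d\big(\rho_u^\lambda F_\lambda(\theta_u)\big)=\sqrt\kappa\,\rho_u^\lambda F_\lambda'(\theta_u)\,p_u\,dB_u.$$
Integrating in $\lambda$ as in (4.3), we obtain
$$dM_u(z)=\sqrt\kappa\,\partial_\theta v\big(t+\log\rho_u(z),\theta_u(z)\big)\,p_u(z)\,dB_u.\tag{5.1}$$
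The kernel $\partial_\theta v$ is bounded and vanishes near $y=-\infty$. By (4.2), the bracket of $M(z)$ is therefore bounded, uniformly in $z$.

For a kernel $a$, write
$$I_t[a](f)=\sqrt\kappa\int_0^\infty\Big(\int f(z)\,a\big(t+\log\rho_u(z),\theta_u(z)\big)\,p_u(z)\,dz\Big)\,dB_u.$$
The stochastic Fubini theorem gives $\bar X_t^g(f)=I_t[\partial_\theta v](f)$.

### 5.2. A maximal Hardy inequality

Put $\Lambda(x)=x^{1/4}$ for $x\le1$ and $\Lambda(x)=1+\log x$ for $x\ge1$.

**Lemma 5.1.** *There is an absolute constant $C$ such that, pathwise, for every measurable $A\subset D$ and every $s>0$,*
$$\int_0^\infty\Big(\int_A\mathbf 1_{\{\rho_u(z)\le s\}}\,p_u(z)\,dz\Big)^2du\le Cs^2|A|\,\Lambda(|A|/s^2)^2.$$

*Proof.* First fix $u$ and a set $S\subset\{\rho_u\le s\}$. We claim that
$$\int_u^\infty\Big(\int_Sp_{u'}\Big)^2du'\le\iint_{S\times S}G_u\le C\min\big(s^2|S|,\ s|S|^{3/2}\big).\tag{5.2}$$
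The first inequality follows from (4.2).

Hardy's inequality in the half-plane, transported conformally to each component, reads $\int k^2\rho_u^{-2}\le\int|\nabla k|^2$ for $k\in H_0^1$. Take $k=\int_SG_u(\cdot,w)\,dw$, for which $\int|\nabla k|^2=2\pi\int_Sk$. The Cauchy–Schwarz inequality gives
$$\Big(\int_Sk\Big)^2\le s^2|S|\cdot2\pi\int_Sk,$$
which is the first bound in the minimum.

The second bound is needed only when $|S|\le s^2$. Koebe's growth theorem gives $G_u(z,w)\le C(1+s/|z-w|)$ for $z\in S$. The integral of this over $w\in S$ is at most $Cs|S|^{1/2}$. This proves (5.2).

To handle the growing sets $A_u=A\cap\{\rho_u\le s\}$, we use the dyadic decomposition of Rademacher and Menshov. Order the points of $A$ by their entrance times, breaking ties measurably. This gives a measure-preserving map $A\to[0,|A|)$ under which each $A_u$ is, up to a null set, the preimage of an initial interval.

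Let $\mathcal S_l$ consist of the preimages of the $2^l$ dyadic intervals of length $2^{-l}|A|$. Each $A_u$ is a disjoint union of such sets, at most one from each $\mathcal S_l$. Hence
$$\int_{A_u}p_u\le\sum_{l\ge0}\Big(\sum_{S\in\mathcal S_l}\mathbf 1_{\{S\subset A_u\}}\Big(\int_Sp_u\Big)^2\Big)^{1/2}.$$
By Minkowski's inequality and (5.2), the $L^2(du)$ norm of the left side is at most
$$Cs|A|^{1/2}\sum_{l\ge0}\min\big(1,(2^{-l}|A|/s^2)^{1/4}\big)\le Cs|A|^{1/2}\Lambda(|A|/s^2).\qquad∎$$

For an admissible kernel $a$, define
$$Q_{t,t'}(z,w)=e^{t+t'}\,\mathbb E\int_0^\infty\big|a(t+\log\rho_u(z),\theta_u(z))\,a(t'+\log\rho_u(w),\theta_u(w))\big|\,p_u(z)p_u(w)\,du.$$

**Lemma 5.2.** *For all $t,t'$ and all $L\ge1$,*
$$\iint_{K^2}Q_{t,t'}\le Ce^{-c|t-t'|},\qquad \iint_{K^2\cap\{|z-w|\ge Le^{-t}\}}Q_{t,t'}\le CL^{-c}.\tag{5.3}$$
*In particular, $I_t[a](f)$ is well defined and $\|I_t[a](f)\|_2\le Ce^{-t}\sup|f|$.*

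*Proof.* Fix $s,s'>0$ and $r\le\operatorname{diam}D$, and consider
$$\iint_{K^2\cap\{r\le|z-w|<2r\}}\int_0^\infty\mathbf 1_{\{\rho_u(z)\le s,\ \rho_u(w)\le s'\}}\,p_u(z)p_u(w)\,du\,dz\,dw.\tag{5.4}$$
The integrand vanishes unless $z$ and $w$ lie in one component at time $u$. That component has diameter at least $r$. It also lies inside all loops around $z$ of conformal radius greater than $s$. We may thus restrict $z$ to $A=\{z\in K:E(z;s,r)\text{ occurs}\}$, and $w$ to the set $A'$ defined with $s'$.

Cover the plane by the squares $P$ of side $4r$ with corners in $2r\mathbb Z^2$. They have bounded overlap, and each relevant pair of points lies in one of them. Apply Cauchy–Schwarz in $u$, and then Lemma 5.1 to $A\cap P$ and $A'\cap P$. This bounds (5.4) by
$$Css'\,\Lambda(16r^2/s^2)\,\Lambda(16r^2/s'^2)\sum_P|A\cap P|^{1/2}|A'\cap P|^{1/2}.$$
The expectation of the sum is at most $C(\mathbb E|A|\,\mathbb E|A'|)^{1/2}$. By Lemma 4.2, the expectation of (5.4) is therefore at most $Css'\omega(r/s)\omega(r/s')$, where $\omega(x)=\min(x,1/x)^{c_1}$ and $c_1>0$ is small.

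Now split $a$ into the bands $j\le y<j+1$, $j\in\mathbb Z$. For band $j$ we take $s=e^{j+1-t}$, and on this band $e^ts|a|\le Ce^{-c|j|}$. Summing over both families of bands, with $c_1<c$, gives
$$\iint_{K^2\cap\{r\le|z-w|<2r\}}Q_{t,t'}\le C\,\omega(re^t)\,\omega(re^{t'}).$$
Summation over dyadic $r$ proves (5.3). The last assertion follows from Itô's isometry. ∎

### 5.3. Proof of Theorem 2.1

Since $\rho_u\le\operatorname{diam}D$, the values of a kernel at large $y$ do not affect $I_0$. By Lemma 5.2 we may therefore define
$$h=I_0[H]\qquad\text{and, for }\kappa<3,\qquad \mathcal E=I_0[e^{-\Delta y}\Phi'].$$
After multiplication by a smooth compactly supported function, these fields have Fourier coefficients bounded in $L^2$. They thus have versions in $H^{-2}_{\rm loc}(D)$.

If $a_g$ is admissible, then Lemmas 4.1 and 5.2 give
$$R_t^g(f)=I_t[a_g](f),\qquad \|R_t^g(f)\|_2\le Ce^{-t}.\tag{5.5}$$
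This proves both limits, except when $\kappa=3$ and $b(g)\ne0$. It also shows that $h$ and $\mathcal E$ are determined by $\Gamma$, whichever exploration is used.

For $\kappa=3$, fix a compactly supported cut-off $g_*$ with $b(g_*)=1$, and put
$$Z_t=e^t\bar X_t^{g_*}(f),\qquad \tilde g=e\,g_*(\cdot+1)-g_*.$$
Since $b(g(\cdot+J))=e^{-\Delta J}b(g)$, we have $b(\tilde g)=0$. The definitions, and (5.5) applied to $g-b(g)g_*$, give
$$Z_{t+1}-Z_t=e^t\bar X_t^{\tilde g}(f),\qquad \|e^tR_t^g(f)-b(g)Z_t\|_2\le C.\tag{5.6}$$
In particular $\|Z_t\|_2\le C(1+t)$ for $t\ge0$, which completes the proof of (i).

A conformal map $\varphi$ takes explorations to explorations. It preserves $p$, $\theta$ and $B$, and multiplies $\rho$ by $|\varphi'|$. The covariance rule follows from the definition of $\mathcal E$.

To prove (2.2), fix a small $s>0$ and split $\mathcal E(f)$ according to whether $\rho_u(z)>s$. Since $\Phi(2\pi)=\Phi(0)$, the process $\rho_u^{-\Delta}\Phi(\theta_u)$ is continuous across completions of loops. The first part is the integral against $f$ of its increment up to the time when $\rho_u=s$. This part is therefore bounded by $C_1s^{-\Delta}$.

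By Lemma 5.1, the bracket of the second part is deterministically at most
$$C\Big(\sum_{j\ge0}(se^{-j})^{1-\Delta}\log(e^j/s)\Big)^2\le Cs^{2-2\Delta}\log^2(1/s).$$
Choose $s$ with $C_1s^{-\Delta}=x/2$. The exponential martingale inequality gives (2.2).

Finally, let $f\ge0$ and $f\ne0$. For almost every sufficiently small $u$, we have $0<\theta_u<\pi$ on $K$, and so $\Phi'(\theta_u)<0$ there. The bracket of $\mathcal E(f)$ is thus positive, and $\mathcal E(f)$ is not constant. Since $2/\Delta>2$, the bound (2.2) rules out a non-degenerate normal law. ∎

## 6. Proof of the main theorem

The proof has four parts. We first show that covariances at microscopic distance converge. We then condition on all loops above a mesoscopic scale, which leaves a sum of independent terms and a negligible conditional mean. Approximation and telescoping give the two limit theorems. Finally, we prove that the limiting variances are positive.

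### 6.1. Local covariances

**Lemma 6.1.** *Let $g_1,g_2$ be compactly supported cut-offs and $L>0$. For an ensemble in a simply connected domain $V\ni0$, the quantity*
$$\int_{|w|<L}\operatorname{Cov}\big(X_0^{g_1}(0),X_0^{g_2}(w)\big)\,dw$$
*converges to a constant as $\mathrm{CR}(0,V)\to\infty$, uniformly in $V$.*

*Proof.* The means converge by the key renewal theorem. It remains to treat
$$\Psi(V)=\mathbb E\Big[X_0^{g_1}(0)\int_{|w|<L}X_0^{g_2}(w)\,dw\Big].$$
Let $\Psi^\circ(y)$ be its value for the disc $B(0,e^y)$.

Map $V$ onto the disc of the same conformal radius by a conformal map $\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$. By Koebe's distortion theorem, $\varphi'\to1$ uniformly on $B(0,2L)$ as $\mathrm{CR}(0,V)\to\infty$. The map multiplies conformal radii at $w$ by $|\varphi'(w)|$. Since $g_2$ is Lipschitz, (4.1) yields
$$\Psi(V)=\Psi^\circ(\log\mathrm{CR}(0,V))+o(1).\tag{6.1}$$

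Fix a large $y<\log\mathrm{CR}(0,V)$, and stop at the first loop around $0$ with conformal radius at most $e^y$. Write this radius as $e^{y-\zeta}$. On $\{\zeta\le y/2\}$, this loop surrounds $B(0,L)$, and neither it nor its ancestors contribute to $\Psi$. By (6.1), (4.1) and the tightness of overshoots,
$$\Psi(V)=\mathbb E\big[\Psi^\circ(y-\zeta);\ \zeta\le y/2\big]+o(1)\qquad\text{as }y\to\infty,$$
uniformly in $V$.

For fixed $y$, the overshoot $\zeta$ converges in total variation as $\mathrm{CR}(0,V)\to\infty$, because $T$ has a density and finite mean [2, Chapter VII]. The claim follows. ∎

### 6.2. A conditional central limit theorem

In this subsection, $g$ has compact support and $b(g)=0$. Thus $\partial_\theta v=a_g$ is admissible. Put $Y_t=e^t\bar X_t^g(f)$.

For $\delta\le\operatorname{diam}D$, let $V_\delta(z)$ be the interior of the outermost loop around $z$ of diameter less than $\delta$. Let $\mathcal G_\delta$ be generated by the loops that are not surrounded by a loop of diameter less than $\delta$. Given $\mathcal G_\delta$, the domains $V_\delta(z)$ contain independent nested ensembles. Moreover, $\mathcal G_\delta\uparrow\sigma(\Gamma)$ as $\delta\downarrow0$.

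**Lemma 6.2.** *For $t,t'\ge1$,*
$$\|\mathbb E[Y_t\mid\mathcal G_\delta]\|_2\le Ct\,(e^{-t}/\delta)^c,\qquad \mathbb E\,|\operatorname{Cov}(Y_t,Y_{t'}\mid\mathcal G_\delta)|\le Ce^{-c|t-t'|}.\tag{6.2}$$
*There are constants $\varrho_k$, $k\in\mathbb Z$, independent of $D$ and $f$, such that*
$$\operatorname{Cov}(Y_t,Y_{t+k}\mid\mathcal G_\delta)\to\varrho_k\|f\|_{L^2}^2\quad\text{in }L^1\text{ as }\delta e^t\to\infty.\tag{6.3}$$

*Proof.* Let $\tau_z$ be the stopping time at which $\partial V_\delta(z)$ is completed. By the definition of $M$,
$$\mathbb E[X_t^g(z)\mid\mathcal G_\delta]=M_{\tau_z}(z).$$
Hence $\mathbb E[Y_t\mid\mathcal G_\delta]$ is obtained by inserting $\mathbf 1_{\{u<\tau_z\}}$ into $e^tI_t[a_g](f)$.

If $u<\tau_z$ and $\rho_u(z)\le s$, then $E(z;s,\delta)$ occurs. By Lemmas 5.1 and 4.2, band $j$ contributes at most
$$Ce^{-c|j|}\,(t+|j|)\,(e^{j-t}/\delta)^{c_1}$$
to the $L^2$ norm, where we may take $c_1<c$. Summing over $j$ proves the first bound.

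The conditional covariance of $X_t^g(z)$ and $X_{t'}^g(w)$ vanishes unless $w\in V_\delta(z)$. In that case $\tau_z=\tau_w$, and the covariance is a function of $V_\delta(z)$. Its sign is therefore known at time $\tau_z$. Multiply the two martingale increments after $\tau_z$ by this sign and take expectations. By (5.1),
$$e^{t+t'}\,\mathbb E\,\big|\operatorname{Cov}(X_t^g(z),X_{t'}^g(w)\mid\mathcal G_\delta)\big|\le\kappa\,Q_{t,t'}(z,w).$$
Together with (5.3), this gives the second bound. It also shows that pairs with $|z-w|\ge Le^{-t}$ contribute at most $CL^{-c}$ to (6.3) in $L^1$.

By Lemma 4.2, $e^t\,\mathrm{CR}(z,V_\delta(z))\to\infty$ in probability, uniformly for $z\in K$. Apply Lemma 6.1 in $e^t(V_\delta(z)-z)$ with $g_1=g$ and $g_2=g(\cdot+k)$. By (4.1) and the continuity of $f$, the contribution of the remaining pairs converges in $L^1$ to $\varrho_{k,L}\|f\|_{L^2}^2$. Here $\varrho_{k,L}$ does not depend on $D$ or $f$.

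The bound for distant pairs shows that $\varrho_{k,L}$ is Cauchy as $L\to\infty$. This proves (6.3). ∎

Note that $|\varrho_k|\le Ce^{-c|k|}$. Taking $\delta=e^{-t/2}$, we also get
$$\operatorname{Cov}(Y_t,Y_{t+k})\to\varrho_k\|f\|_{L^2}^2.\tag{6.4}$$

**Proposition 6.3.** *Let $n=n(t)$ be integers with $1\le n\le t/6$, and put*
$$\delta=\exp(n-t+\sqrt t),\qquad S_t=n^{-1/2}\sum_{i=1}^nY_{t-i}.$$
*Then, for every real $\xi$,*
$$\mathbb E[e^{i\xi S_t}\mid\mathcal G_\delta]\to\exp\big(-\tfrac12\xi^2\sigma^2\|f\|_{L^2}^2\big)\quad\text{in probability},$$
*where $\sigma^2=\varrho_0$ if $n\equiv1$, and $\sigma^2=\sum_k\varrho_k$ if $n\to\infty$.*

*Proof.* We have $\delta e^{t-i}\ge e^{\sqrt t}$ for all $i\le n$. By Lemma 6.2, the conditional mean of $S_t$ tends to $0$ in $L^2$, and its conditional variance tends to $\sigma^2\|f\|_{L^2}^2$ in $L^1$.

Given $\mathcal G_\delta$, the centered variable is a sum of independent terms, one for each domain $V=V_\delta(z)$. By (4.1), their conditional fourth moments add up to at most
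$$Ce^{4t}\sum_V|V|^4\le Ce^{4t}\delta^6\le Ce^{-t+6\sqrt t}\to0.$$
Lyapunov's theorem applies. ∎

### 6.3. The limit theorems

*Convergence in Theorem 2.2(i).* Suppose first that $g$ has compact support and $b(g)=0$. Proposition 6.3 with $n=1$ gives convergence in law with $\sigma(g)^2=\varrho_0$. The convergence is stable because $\mathcal G_\delta\uparrow\sigma(\Gamma)$. The variances converge by (6.4).

For a general $g$, let
$$g_J=g-\alpha_J\,g(\cdot+J)-\beta_J\,g(\cdot+J+1).$$
If $\kappa\ge3$, take $\alpha_J=1$ and $\beta_J=0$. If $\kappa<3$, define the coefficients by
$$\alpha_J+\beta_J=1,\qquad \alpha_Je^{-\Delta J}+\beta_Je^{-\Delta(J+1)}=1.$$
In both cases $g_J$ has compact support, $b(g_J)=0$, and $(|\alpha_J|+|\beta_J|)e^{-J}\to0$. Moreover,
$$\bar X_t^{g_J}=R_t^g-\alpha_JR_{t+J}^g-\beta_JR_{t+J+1}^g,$$
and the kernels satisfy the corresponding identity. By (5.5) and admissibility, as $J\to\infty$,
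$$\sup_te^t\|\bar X_t^{g_J}(f)-R_t^g(f)\|_2\to0,\qquad \sup_{y,\theta}e^y|\partial_\theta v_{g_J}-a_g|\to0.\tag{6.5}$$
It follows that $\sigma(g)=\lim_J\sigma(g_J)$ exists, and that both convergence statements pass to $g$.

*Convergence in Theorem 2.2(ii).* By (5.6), it suffices to treat $Z_t$. Its increments are the variables $Y_t$ of Section 6.2 for the cut-off $\tilde g$. Put $\sigma_*^2=\sum_k\varrho_k$. From (5.3) and (6.4),
$$\|Z_t-Z_{t-n}\|_2^2\le Cn,\qquad t^{-1}\operatorname{Var}Z_t\to\sigma_*^2\|f\|_{L^2}^2.$$

Take $n=\lfloor t/6\rfloor$ and $\delta$ as in Proposition 6.3. For large $t$, the variable $Z_{t-n-\lceil2\sqrt t\rceil}$ involves only loops of conformal radius, and hence diameter, at least $\delta$. It is thus $\mathcal G_\delta$-measurable. It differs from $Z_{t-n}$ by $O(t^{1/4})$ in $L^2$. Consequently, for every $A\in\sigma(\Gamma)$,
$$\mathbb E\big[\mathbf 1_Ae^{i\xi Z_t/\sqrt t}\big]=e^{-\xi^2\sigma_*^2\|f\|_{L^2}^2/12}\ \mathbb E\big[\mathbf 1_Ae^{i\xi Z_{t-n}/\sqrt t}\big]+o(1).$$

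Repeat this step $k$ times. The Gaussian factors accumulate the variance $(1-(5/6)^k)\sigma_*^2\|f\|_{L^2}^2$. The remaining variable has second moment at most $C(5/6)^k+o(1)$. Letting first $t\to\infty$ and then $k\to\infty$ proves the stable convergence.

### 6.4. Positivity of the variances

We may choose $f$ equal to $1$ on a disc, since $\sigma(g)$ and $\sigma_*$ do not depend on $f$. We work with the compactly supported cut-off $g^\circ=g_J$ in case (i) and $g^\circ=g_*$ in case (ii).

For an ensemble in a domain $U$, let $q(U)$ be the variance of the conditional expectation of $e^t\int_UfX_t^{g^\circ}$ given the outermost loops. Revealing $\Gamma$ generation by generation gives
$$\operatorname{Var}\big(e^t\bar X_t^{g^\circ}(f)\big)=\mathbb E\sum_Uq(U),\tag{6.6}$$
where $U$ runs over $D$ and all loop interiors. We shall find many loops with $q(U)\ge c(\operatorname{diam}U)^2$.

**Step 1: a lower bound for $q$.** Take an ensemble in $\mathbb D$ and put $U_*=U_1(0)$. Perform one run in $U_*$, in capacity time, and stop it at
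$$\tau=1\wedge\inf\{u:|W_u|\vee|O_u|=1\}.$$
Define a measure $\nu$, depending on $U_*$, by
$$\int k\,d\nu=\mathbb E\Big[\int_0^\tau\!\!\int_{U_*}k\big(z,\log\rho_u(z),\theta_u(z)\big)\frac{p_u(z)}{\rho_u(z)}\,dz\,du\ \Big|\ U_*\Big].$$
It is carried by triples $(z,y,\theta)$ with $y\le0$ and $0<\theta<2\pi$.

We check that $\nu$ is almost surely finite. The set $A_j=\{z\in U_*:\rho_\tau(z)\le e^{-j}\}$ is contained in $\{z:\mathrm{CR}(z,U_2(z))\le e^{-j}\}$. The exponential moment of $T$ thus gives $\mathbb E|A_j|\le Ce^{-cj}$. By Lemma 5.1, applied to this run, and since $\tau\le1$, the expected mass of $\nu$ is at most
$$C\sum_{j\ge0}(1+j)(\mathbb E|A_j|)^{1/2}<\infty.$$

Let $\varphi:\mathbb D\to\mathbb D$ be univalent, and suppose that $f=1$ on $B(x,s)$. Transport the run to $U=x+s\varphi(U_*)$. By (R1) and $\mathbb EB_\tau^2\le1$, the number $q(U)^{1/2}$ dominates the absolute covariance of $B_\tau$ with $e^t\int_UX_t^{g^\circ}$. Computing this covariance from (5.1), we obtain
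$$q(U)^{1/2}\ge\sqrt\kappa\,s\,\Big|\int|\varphi'(z)|\ \tilde a\big(t+\log s+\log|\varphi'(z)|+y,\ \theta\big)\,d\nu\Big|,\tag{6.7}$$
where $\tilde a(y,\theta)=e^y\partial_\theta v_{g^\circ}(y,\theta)$.

**Step 2: the integral does not vanish.** Consider case (i). By (6.5), $\tilde a$ converges uniformly to the bounded continuous function $e^ya_g$ as $J\to\infty$. Put
$$k(y_0)=\int e^y\,\partial_\theta v_g(y_0+y,\theta)\,d\nu.$$
If $t+\log s=y_0$, $\varphi\to\mathrm{id}$ locally uniformly and $J\to\infty$, then the integral in (6.7) tends to
$$e^{y_0}\big(k(y_0)-k_0-k_1e^{-\Delta y_0}\big)\tag{6.8}$$
for finite numbers $k_0,k_1$ depending on $U_*$.

The continuous function $k$ vanishes near $-\infty$. If (6.8) vanished identically, we would get $k_0=k_1=0$, and then $k\equiv0$. But by (4.3), the Laplace transform of $k$ at $\lambda>0$ is
$$\frac{\hat g(\lambda)}{\Xi(\lambda)-1}\int e^{(1+\lambda)y}F_\lambda'(\theta)\,d\nu.$$
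This is not identically zero, because $g\ne0$ and $F_\lambda'>0$ on $(0,2\pi)$ by (7.1) below. Hence there is a rational $y_0$ for which (6.8) is nonzero with positive probability.

In case (ii), $\tilde a$ is bounded and tends to $\Phi'(\theta)$ as $y\to\infty$. Let $\mu$ be the $z$-marginal of the finite signed measure $\Phi'(\theta)\nu$. Near the target of the run we have $\theta_u<\pi$ for all $u\le\tau$, so $\mu\ne0$.

Consider the automorphisms $m_\zeta(z)=(z-\zeta)/(1-\bar\zeta z)$ of $\mathbb D$. As $t+\log s\to\infty$ and $\varphi\to m_\zeta$, the integral in (6.7) tends to
$$(1-|\zeta|^2)\int|1-\bar\zeta z|^{-2}\,\mu(dz).$$
Suppose this vanished for all $\zeta\in\mathbb D$. Expanding in $\zeta$ and $\bar\zeta$ would give $\int z^j\bar z^l\,d\mu=0$ for all $j,l\ge0$, and thus $\mu=0$. So for some $\zeta$ with rational coordinates, it is nonzero with positive probability.

We summarize the two cases. There are an automorphism $m$ of $\mathbb D$, a neighbourhood $\mathcal O$ of $m$ for locally uniform convergence, and constants $c,d>0$, $y_0$, $J_0$ with the following property. With positive probability, $U_*$ is such that
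$$q\big(x+s\varphi(U_*)\big)\ge cs^2\quad\text{and}\quad\operatorname{diam}\varphi(U_*)\ge d\qquad\text{for all }\varphi\in\mathcal O.\tag{6.9}$$
Here we require $t+\log s=y_0$ and $J\ge J_0$ in case (i), and $t+\log s\ge y_0$ in case (ii).

**Step 3: nearly round domains occur at every scale.** Fix a small $\epsilon>0$, a point $x\in K$ and a small $s$. By Lemma 4.2, for a large constant $L$, the domain $V=V_{Ls}(x)$ satisfies
$$B(x,2s)\subset V\subset B(x,Ls)$$
with probability at least $1/2$. We claim that, given such a $V$, all outermost loops in it have diameter less than $\epsilon s$ with probability bounded below, uniformly in $V$, $x$ and $s$.

By [17], these loops are the outer boundaries of the outermost clusters of a Brownian loop soup in $V$. Realize this soup as the restriction of a soup in $B(x,2Ls)$. For $z\in\overline B(x,Ls)$, let $F$ be the filled outermost cluster around $z$ of the soup restricted to $B(z,\epsilon s/3)$. The set $F$ is a compact neighbourhood of $z$ in that disc.

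The other Brownian loops that hit $F$ have finite total intensity. With positive probability none of them occurs, and then every cluster meeting $F$ lies in $F$. So there is a deterministic disc about $z$ such that, with positive probability, all clusters meeting it stay in $B(z,\epsilon s/3)$.

These events are decreasing in the soup, and finitely many of the discs cover $\overline B(x,Ls)$. The Harris–FKG inequality for Poisson processes [9, Chapter 20] and scale invariance prove the claim.

Now remove from $B(x,s)$ the outermost loops of $V$ that are not contained in it, together with their interiors. By the restriction property [17], the remaining component $V'$ of $x$, when it exists, conditionally contains a nested ensemble. By the claim, the event
$$B(x,(1-\epsilon)s)\subset V'\subset B(x,s)$$
has probability bounded below.

On this event, write the Riemann map onto $V'$ as $x+s\varphi_0$, with $\varphi_0(0)=0$ and $\varphi_0'(0)>0$. If $\epsilon$ is small enough, then $\varphi_0\circ m\in\mathcal O$. The ensemble in $V'$ is the image under $x+s\,\varphi_0\circ m$ of an independent ensemble in $\mathbb D$.

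Therefore, under the conditions of (6.9), with probability bounded below the disc $B(x,s)$ contains a loop interior $U$ of $\Gamma$ such that
$$q(U)\ge cs^2,\qquad ds\le\operatorname{diam}U\le2s.$$

**Step 4: counting.** The set $\{f=1\}$ contains at least $cs^{-2}$ disjoint discs of radius $s$. Each permitted small scale $s$ thus contributes at least a positive constant to (6.6).

In case (i), we use $s=e^{y_0-t}$. This gives $\sigma(g_J)\ge c$ for all $J\ge J_0$, and so $\sigma(g)>0$.

In case (ii), we use all small scales $s=(d/3)^j$ with $s\ge e^{y_0-t}$. They give distinct loops, and their number is of order $t$. Hence $\operatorname{Var}Z_t\ge ct$ for large $t$, and $\sigma_*>0$. This completes the proof of Theorem 2.2. ∎

## 7. Asymptotic expansion of the mean

*Proof of Lemma 4.1.* Put $m(\theta)=\sin(\theta/2)^{2\eta}$. Since $-1<2\eta\le0$, this function is integrable on $(0,2\pi)$ and is at least $1$. The equation $\mathcal LF=\lambda F$ reads $\frac\kappa2(mF')'=\lambda mF$. Thus
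$$F_\lambda'(\theta)=\frac{2\lambda}{\kappa\,m(\theta)}\int_0^\theta F_\lambda\,m.\tag{7.1}$$
Iterating this Volterra equation shows that $\lambda\mapsto F_\lambda$ is entire with values in $C^1[0,2\pi]$. It also shows that $F_\lambda'>0$ on $(0,2\pi)$ when $\lambda>0$.

Multiply the differential equation by $\overline{F_\lambda}$, integrate by parts, and evaluate the boundary term using (7.1). This gives
$$\lambda\int_0^{2\pi}|F_\lambda|^2m+\frac\kappa2\int_0^{2\pi}|F_\lambda'|^2m=\lambda\,\overline{\Xi(\lambda)}\int_0^{2\pi}F_\lambda\,m.$$
Let $-2\le\operatorname{Re}\lambda\le1$ and $|\operatorname{Im}\lambda|\ge1$. Taking imaginary parts and applying Cauchy–Schwarz gives $\|F_\lambda\|_{L^2(m)}\le C|\Xi(\lambda)|$. By (7.1),
$$\sup_\theta|F_\lambda'(\theta)|\le C|\lambda|\,|\Xi(\lambda)|.$$

As $|\operatorname{Im}\lambda|\to\infty$ in this strip, $|\Xi(\lambda)|\to\infty$ by (2.1), while $\hat g(\lambda)$ decays faster than any power. We may therefore differentiate (4.3) in $\theta$ and move the contour to $\operatorname{Re}\lambda=-\gamma$. We take $\gamma=3/2$ if $\kappa\le3$, and any $\gamma\in(1,\Delta)$ if $\kappa>3$. The shifted integral is $O(e^{-\gamma y})$, uniformly in $y$ and $\theta$.

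It remains to compute the residues. At $\lambda=0$ we have $\lambda\hat g(\lambda)\to g(\infty)$ and $\Xi(\lambda)-1\sim\lambda\,\mathbb ET$. By (7.1), the residue is $g(\infty)H(\theta)$ with
$$H(\theta)=\frac2{\kappa\,\mathbb E[T]\,m(\theta)}\int_0^\theta m.$$

If $\kappa\le3$, the contour also crosses $-\Delta$. There the square root in (2.1) equals $2+\eta$, so
$$\Xi'(-\Delta)=\frac{4\pi\tan\pi\eta}{3\kappa-4}\ne0.$$
The residue is $b(g)e^{-\Delta y}\Phi'(\theta)$. No other pole is crossed. ∎

## 8. Discussion and open problems

The smoothness of the cut-off and the restriction $\kappa\le4$ both serve to make $\partial_\theta v$ bounded. Our proofs do not cover the following situations.

**Open problem 1.** Extend Theorem 2.2 to sharp cut-offs, and to loops counted by area or diameter.

**Open problem 2.** Determine the fluctuations for $4<\kappa<8$, where $F_\lambda'$ is in general unbounded near $2\pi$.

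**Open problem 3.** Compute $\sigma_*$ and $\sigma(g)$.
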